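\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Minimizers of the total mean curvature]{The Minkowski inequality for minimizers of the total mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Minkowski inequality, in every dimension $n\ge3$, for closed hypersurfaces of class $W^{2,p}$, $p>n$, which locally minimize the total absolute mean curvature at fixed area, either among all hypersurfaces or among the mean convex ones. In particular, only round spheres can be global minimizers of this regularity. The inequality for arbitrary mean convex hypersurfaces is not settled here.
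\end{abstract}

\maketitle

\section{Introduction}

Let $\Si$ be a closed, connected, oriented $n$-manifold and let $x:\Si\to\R^{n+1}$ be an immersion, with unit normal $\nu$, shape operator $A=d\nu$ and area element $d\mu$. We write $H=\operatorname{tr}A$ for the mean curvature and $S=H^2-|A|^2$ for the scalar curvature. The immersion is {\it mean convex} if $H\ge0$.

\begin{definition}
The Minkowski quotient of $x$ is the scale invariant number
\[
Q(x)=|\Si|^{-\frac{n-1}{n}}\int_\Si|H|\,d\mu .
\]
Its value on round spheres is $c_n=n|\mathbb S^n|^{1/n}$.
\end{definition}

For convex hypersurfaces the classical Minkowski inequality reads
\begin{equation}\label{mink}
Q(x)\ge c_n .
\end{equation}
It is a long-standing problem whether (\ref{mink}) holds for all mean convex hypersurfaces, or even for all closed ones. The absolute value cannot be omitted, by examples of Dalphin, Henrot, Masnou and Takahashi \cite{dhmt} and of Chodosh, Eichmair and Koerber \cite{cek}. Brendle's Sobolev inequality \cite{b} gives $Q\ge n|B^n|^{1/n}$ in general, and Glaudo \cite{g} studied nearly spherical domains. Inverse mean curvature flow gives the following result, due to Guan and Li in the first case and to Huisken in the second.

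\begin{theoremA}[\cite{gl,fs,afm}]
Inequality (\ref{mink}) holds for the boundary of a smooth bounded mean convex domain which is star-shaped or outward minimizing.
\end{theoremA}

The case of surfaces was recently completed by Li and Li \cite{ll} and, using a mean width estimate of Topping \cite{t}, by Fogagnolo and Mazzieri \cite{fm} and by Luo and Wei \cite{lw}.

\begin{theoremB}[\cite{ll,fm,lw}]
Inequality (\ref{mink}) holds for every smooth closed embedded surface in $\R^3$.
\end{theoremB}

For $n\ge3$ both forms of the problem are recorded as open in \cite{fm}. {\it This paper falls short of solving them.} What we prove is that a counterexample cannot be a local minimizer of $Q$ of class $W^{2,p}$. We assume nothing about topology, embeddedness, star-shapedness or outward minimality.

Fix $n\ge3$ and $n<p<\infty$. Since $W^{2,p}\subset C^1$, the immersions form an open subset $\mathcal I$ of $W^{2,p}(\Si;\R^{n+1})$. Let $\mathcal I_+\subset\mathcal I$ consist of those with $H\ge0$ almost everywhere.

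\begin{theorem}\label{el}
Let $x$ be a local minimizer of $Q$ in $\mathcal I$, or a local minimizer of $Q$ in $\mathcal I_+$. Then
\begin{equation}\label{wein}
S=\la|H|\quad\mbox{a.e.\ on }\{H\ne0\},\qquad\mbox{where}\quad \la=\frac{n-1}{n|\Si|}\int_\Si|H|\,d\mu .
\end{equation}
\end{theorem}

For a $C^2$ immersion, (\ref{wein}) is immediate from the first variation formulas \cite{r}. It gives $|H|\ge n\la/(n-1)$ wherever $H\neq0$, so $H$ never vanishes, and it follows at once that $x$ is umbilic. But $Q$ is not differentiable where $H=0$, and the constraint $H\ge0$ is of obstacle type, so there is no reason for $H$ to be continuous. A minimizer could contain minimal pieces of large area, about which (\ref{wein}) says nothing, and the set $\{H\ne0\}$ need not be open. We deal with the second difficulty by proving regularity of a Lagrange multiplier. We avoid the first by using (\ref{wein}) only where the hypersurface touches its convex hull.

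\begin{theorem}\label{main}
Let $x$ be a local minimizer of $Q$ in $\mathcal I$, or a local minimizer of $Q$ in $\mathcal I_+$. Then
\[
\int_\Si|H|\,d\mu\ \ge\ n\,|\mathbb S^n|^{\frac1n}\,|\Si|^{\frac{n-1}{n}} ,
\]
and equality holds only if $x$ is a diffeomorphism onto a round sphere.
\end{theorem}

The plan of bounding the curvature of an extremal object, and then integrating the Jacobian of the Gauss map over its contact set with the convex hull, is Almgren's \cite{a}; see also Kleiner \cite{k}. There the mean curvature is bounded and one estimates the area. Here $H$ may be unbounded and only $S/|H|$ is known. This controls the Jacobian linearly in $|H|$, which is what (\ref{mink}) requires.

\begin{corollary}\label{cor}
Let $c$ be the infimum of $Q$ over all $\Si$ and all $x\in\mathcal I$. If $c$ is attained, then $c=c_n$ and the minimizers are the round spheres. If $c<c_n$, then $\int|A|^p\,d\mu\to\infty$ along every minimizing sequence of unit area. The same statements hold for $\mathcal I_+$.
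\end{corollary}

Two questions remain.
\begin{itemize}
\item[a)] Is there a minimizing sequence of unit area along which $\int|A|^p\,d\mu$ is bounded? By Corollary \ref{cor}, this is equivalent to (\ref{mink}) in the corresponding class.
\item[b)] Does Theorem \ref{main} extend to minimizers with edges? Our argument does not apply to an edge which lies on the convex hull and borders a minimal face.
\end{itemize}

\section{Preliminaries}

Fix $x\in\mathcal I$. Its metric $g$ and its normal $\nu$ are of class $W^{1,p}$, and $A\in L^p$. All integrals are over $\Si$ with respect to $d\mu$, unless otherwise indicated. For maps $Y,Z:\Si\to\R^{n+1}$ we put $\lan dY,dZ\ran=g^{ij}\lan Y_i,Z_j\ran$. Since $\Delta x=-H\nu$, we have
\begin{equation}\label{minkform}
\int H\lan x,\nu\ran=n|\Si| .
\end{equation}
In particular $H\not\equiv0$ and $\la>0$.

The Laplacian has continuous leading coefficients and first order coefficients in $L^p$, with $p>n$. By the standard $L^s$ theory, the maps
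\begin{equation}\label{iso}
\begin{array}{ll}
1-\Delta:W^{2,s}\to L^s, & 1<s\le p,\\
1-\Delta:W^{1,s}\to W^{-1,s}, & 1<s<\infty,
\end{array}
\end{equation}
are isomorphisms.

For $y\in\mathcal I$, define $\Phi(y)\in L^p$ by $H_y\,d\mu_y=\Phi(y)\,d\mu$. In local coordinates $\Phi(y)$ is linear in the second derivatives of $y$, with coefficients that are smooth functions of the first derivatives. Hence $\Phi:\mathcal I\to L^p$ is of class $C^1$.

\begin{lemma}\label{var}
The derivative of the area at $x$ in the direction $Y$ is $\int\lan dY,dx\ran$, and that of $\Phi$ is
\[
\LL Y=-\lan\Delta Y,\nu\ran-2\lan dY,d\nu\ran+H\lan dY,dx\ran .
\]
The range of $\LL:W^{2,p}(\Si;\R^{n+1})\to L^p$ is closed and has finite codimension.
\end{lemma}

\begin{proof}
Let $h_{ij}=-\lan x_{ij},\nu\ran$. Along $x+tY$ we have, at $t=0$,
\[
\dot g_{ij}=\lan Y_i,x_j\ran+\lan x_i,Y_j\ran,\qquad
\dot\nu=-g^{kl}\lan Y_k,\nu\ran x_l,\qquad
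\dot h_{ij}=-\lan Y_{ij}-\Gamma^k_{ij}Y_k,\nu\ran .
\]
The two formulas follow, because $\nu_i=h_i^jx_j$.

Choose a smooth map $N:\Si\to\R^{n+1}$ with $\lan N,\nu\ran\ge\frac12$. Then
\[
f\longmapsto\LL(fN)-\lan N,\nu\ran(1-\Delta)f
\]
is a first order operator with coefficients in $L^p$. It is compact from $W^{2,p}$ to $L^p$, since the embedding $W^{2,p}\subset C^1$ is compact. By (\ref{iso}), $f\mapsto\LL(fN)$ is Fredholm. So the range of $\LL$ contains a closed subspace of finite codimension, and is therefore such a subspace itself.
\end{proof}

The next result gives the regularity of the multipliers. A prime denotes the conjugate exponent.

\begin{proposition}\label{reg}
Let $\psi\in L^{p'}$ and $\tau\in\R$ satisfy
\begin{equation}\label{weak}
\int\psi\,\LL Y=\tau\int\lan dY,dx\ran\qquad\mbox{for all }Y\in W^{2,p}(\Si;\R^{n+1}).
\end{equation}
Then $\psi\in W^{1,p}\cap W^{2,p/2}$. In particular $\psi$ is continuous. Moreover,
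\begin{equation}\label{strong}
S\psi-\tau H=\Delta\psi\qquad\mbox{a.e.\ on }\Si .
\end{equation}
\end{proposition}

\begin{proof}
Put $Z=\psi\nu$ and $\omega=2\psi\,d\nu+(\tau-\psi H)\,dx$. Then (\ref{weak}) reads
\begin{equation}\label{weak2}
\int\lan Z,(1-\Delta)Y\ran=\int\big(\lan Z,Y\ran+\lan\omega,dY\ran\big).
\end{equation}
By H\"older's inequality, $\omega\in L^1$. Fix $t\in(n,p)$. The right side of (\ref{weak2}) is bounded by $C\|Y\|_{C^1}$, hence by $C\|(1-\Delta)Y\|_{L^t}$. As $(1-\Delta)Y$ ranges over all of $L^p$, we obtain $\psi\in L^{t'}$, where $t'>p'$.

Now suppose that $\psi\in L^r$ with $p'<r\le\infty$. Then $Z,\omega\in L^s$, where $\frac1s=\frac1r+\frac1p<1$. By (\ref{iso}) there is $\tilde Z\in W^{1,s}$ such that $(1-\Delta)\tilde Z$ is the functional on the right of (\ref{weak2}). Since $W^{1,s}\subset L^{n'}\subset L^{p'}$, the difference $Z-\tilde Z$ belongs to $L^{p'}$. It annihilates $(1-\Delta)W^{2,p}=L^p$, so $Z=\tilde Z\in W^{1,s}$.

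If $s<n$, the Sobolev embedding allows us to lower $\frac1r$ by the fixed amount $\frac1n-\frac1p$. If $s=n$, it allows any finite $r$, and if $s>n$ it gives $r=\infty$. After finitely many steps $\psi$ is bounded. One more step gives $Z\in W^{1,p}$, and hence $\psi=\lan Z,\nu\ran\in W^{1,p}$.

We may now integrate by parts in (\ref{weak}), obtaining
\[
\int\big\lan dY,\ \nu\,d\psi-\psi\,d\nu+(\psi H-\tau)\,dx\big\ran=0 .
\]
The second factor is in $L^p$ and $p>2$, so this identity extends to all $Y\in W^{1,p}$. Take $Y=f\nu$ with $f$ smooth. Since $dY=\nu\,df+f\,d\nu$, we find
\[
\int\Big(\lan df,d\psi\ran+f\big((H^2-|A|^2)\psi-\tau H\big)\Big)=0 .
\]
This is the weak form of (\ref{strong}). Finally $S\psi-\tau H\in L^{p/2}$ with $p/2>1$, so $\psi\in W^{2,p/2}$ by (\ref{iso}).
\end{proof}

We also need an algebraic inequality.

\begin{lemma}\label{alg}
Let $A$ be a nonzero semidefinite symmetric $n\times n$ matrix, and let $H=\operatorname{tr}A$ and $S=H^2-|A|^2$. Then
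\[
|\det A|\le\frac{|H|}{n}\left(\frac{S}{(n-1)|H|}\right)^{n-1}.
\]
If $n\ge3$ and $S>0$, equality holds only when $A$ is a multiple of the identity.
\end{lemma}

\begin{proof}
We may assume $A\ge0$. If $\det A=0$ the inequality is clear, and it is strict when $S>0$. So let $A>0$, and let $p_j=\sigma_j(A)/\binom nj$. By Newton's inequalities the quotients $p_{j+1}/p_j$ are nonincreasing in $j$, and strictly decreasing unless all the eigenvalues coincide. Hence
\[
p_n=p_1\prod_{j=1}^{n-1}\frac{p_{j+1}}{p_j}\le p_1\Big(\frac{p_2}{p_1}\Big)^{n-1}.
\]
Since $p_1=H/n$ and $p_2=S/(n(n-1))$, both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{el}}

In each of the two cases we shall find $\psi\in L^{p'}$ such that
\begin{equation}\label{mult}
\mbox{(\ref{weak}) holds with $\tau=\la$},\qquad\mbox{and}\qquad \psi H=|H|\ \mbox{ a.e.}
\end{equation}

Suppose first that $x$ is a local minimizer in $\mathcal I$. The one-sided derivative of the $L^1$ norm at $H$ is the continuous sublinear functional
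\[
\mathcal N(u)=\int_{\{H\ne0\}}u\operatorname{sgn}H+\int_{\{H=0\}}|u| .
\]
We have $\Phi(x+tY)=H+t\LL Y+o(t)$ in $L^1$. So minimality and Lemma \ref{var} give
\[
\la\int\lan dY,dx\ran\le\mathcal N(\LL Y)\qquad\mbox{for all }Y .
\]
Applying this to $\pm Y$, we see that the left side vanishes when $\LL Y=0$. Thus $\LL Y\mapsto\la\int\lan dY,dx\ran$ is a well defined linear functional on the range of $\LL$, dominated by $\mathcal N$. By the Hahn--Banach theorem it extends to a functional $u\mapsto\int\psi u$ on $L^1$ which is still dominated by $\mathcal N$. Domination means that $|\psi|\le1$, and that $\psi=\operatorname{sgn}H$ on $\{H\ne0\}$. This is (\ref{mult}).

Suppose next that $x$ is a local minimizer in $\mathcal I_+$. We use the multiplier rule of Zowe and Kurcyusz \cite{zk}, in the following form. Let $F$ be a $C^1$ function on an open subset of a Banach space $E$, let $\Phi$ be a $C^1$ map from this set to a Banach space $E_1$, and let $K\subset E_1$ be a closed convex cone. Assume that $x$ minimizes $F$ locally subject to $\Phi\in K$, and that
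\begin{equation}\label{cq}
D\Phi(x)E-\{u-t\Phi(x)\mid u\in K,\ t\ge0\}=E_1 .
\end{equation}
Then $DF(x)=\ell\circ D\Phi(x)$ for some $\ell\in E_1^*$ with $\ell\ge0$ on $K$ and $\ell(\Phi(x))=0$.

We take $E=W^{2,p}(\Si;\R^{n+1})$, $E_1=L^p$, $K=\{u\ge0\}$ and
\[
F(y)=\Big(\int d\mu_y\Big)^{-\frac{n-1}{n}}\int\Phi(y)\,d\mu .
\]
Let us verify (\ref{cq}). By Lemma \ref{var}, the quotient of $L^p$ by the range of $\LL$ is a finite dimensional normed space. If (\ref{cq}) fails, the image in this quotient of $\{u-tH\mid u\ge0,\ t\ge0\}$ is a convex cone different from the whole space, so it lies in a closed half-space. Hence there is a nonzero $\varphi\in L^{p'}$ which annihilates the range of $\LL$ and satisfies
\[
\int\varphi\,(u-tH)\ge0\qquad\mbox{for all }u\ge0,\ t\ge0 .
\]
It follows that $\varphi\ge0$ and $\varphi H=0$. By Proposition \ref{reg} with $\tau=0$,
\[
\Delta\varphi=S\varphi=-|A|^2\varphi\le0 .
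\]
As $\Si$ is closed and connected, $\varphi$ is a positive constant. Then $H\equiv0$, contradicting (\ref{minkform}). So (\ref{cq}) holds.

After multiplying by $|\Si|^{\frac{n-1}{n}}$, the multiplier rule provides $\varphi\in L^{p'}$ with $\varphi\ge0$, $\varphi H=0$ and
\[
\int\LL Y-\la\int\lan dY,dx\ran=\int\varphi\,\LL Y\qquad\mbox{for all }Y .
\]
Then $\psi=1-\varphi$ satisfies (\ref{mult}).

In both cases Proposition \ref{reg} shows that $\psi\in W^{2,p/2}$ and $S\psi-\la H=\Delta\psi$. The gradient of a Sobolev function vanishes almost everywhere on each of its level sets. We apply this in local coordinates to $\psi$, and then to its first derivatives. We conclude that $\Delta\psi=0$ almost everywhere on $\{\psi=1\}\cup\{\psi=-1\}$. Since $\psi=\operatorname{sgn}H$ almost everywhere on $\{H\ne0\}$, we obtain $S\operatorname{sgn}H=\la H$ there, which is (\ref{wein}). \qed

\section{Proof of Theorem \ref{main}}

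Consider the closed sets
\[
C_\pm=\{q\in\Si\mid \pm\lan x(q')-x(q),\nu(q)\ran\le0\ \mbox{ for all }q'\in\Si\},
\]
and put $C=C_+\cup C_-$. The two sets are disjoint, because $x(\Si)$ lies in no hyperplane. For each $\xi\in\mathbb S^n$, the function $\lan x,\xi\ran$ has a maximum, and $\xi=\pm\nu$ at that point. Therefore
\[
\mathbb S^n=\nu(C_+)\cup(-\nu)(C_-).
\]
Since $\nu\in W^{1,p}$ with $p>n$, the map $\nu$ is differentiable almost everywhere and satisfies the area formula \cite{mm}. For the same reason $x$ is twice differentiable almost everywhere, so that $\pm A\ge0$ almost everywhere on $C_\pm$. In particular $A=0$ almost everywhere on $C\cap\{H=0\}$.

Put $\kappa=\la/(n-1)$, so that $\int|H|=n\kappa|\Si|$. By the area formula, Lemma \ref{alg} and Theorem \ref{el},
\begin{equation}\label{chain}
|\mathbb S^n|\le\int_C|\det A|\le\frac{\kappa^{n-1}}{n}\int_C|H|\le\frac{\kappa^{n-1}}{n}\int_\Si|H|=\kappa^n|\Si| .
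\end{equation}
Hence $Q(x)=n\kappa|\Si|^{1/n}\ge n|\mathbb S^n|^{1/n}$.

Suppose that equality holds. Then all the inequalities in (\ref{chain}) are equalities. The third shows that $H=0$ almost everywhere outside $C$. On $C\cap\{H\ne0\}$ we have $S=\la|H|>0$. So the second, together with Lemma \ref{alg}, shows that $A$ is a multiple of the identity almost everywhere on this set. By (\ref{wein}), the multiple is $\pm\kappa$. Consequently
\[
n\kappa|\Si|=\int|H|=n\kappa\,|\{H\ne0\}| ,
\]
and $\{H=0\}$ has measure zero.

The continuous function $\psi$ of (\ref{mult}) thus equals $\operatorname{sgn}H=\pm1$ almost everywhere. As $\Si$ is connected, $\psi$ is constant. Therefore $d\nu=\psi\kappa\,dx$, the map $\nu-\psi\kappa x$ is constant, and $x(\Si)$ lies in a sphere of radius $1/\kappa$. The map $x$ is a covering of this simply connected sphere, and hence a diffeomorphism onto it. \qed

\section{Proof of Corollary \ref{cor}}

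Round spheres show that $c\le c_n$. If $x$ attains $c$, then Theorem \ref{main} gives $c=c_n$ and shows that $x$ is a round sphere.

For the second assertion it is enough to prove that $c$ is attained whenever some minimizing sequence $x_j:\Si_j\to\R^{n+1}$ of unit area has $\int|A_j|^p\,d\mu_j$ bounded. After translations, all the images contain the origin. We apply the compactness theorem of Breuning \cite{br}. It states that a sequence of closed connected $W^{2,p}$ immersions through a fixed point, with bounded area and with second fundamental form bounded in $L^p$, $p>n$, has a subsequence which converges in $C^1$, after reparametrization by diffeomorphisms $\Si\to\Si_j$, to a $W^{2,p}$ immersion $x:\Si\to\R^{n+1}$. Passing to a further subsequence, we may assume that the normals converge.

For every $Y\in C^1(\Si;\R^{n+1})$, the convergence in $C^1$ gives
\begin{equation}\label{lim}
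\int H_j\lan Y,\nu_j\ran\,d\mu_j=\int\lan dY,dx_j\ran_{g_j}\,d\mu_j\longrightarrow\int\lan dY,dx\ran\,d\mu=\int H\lan Y,\nu\ran\,d\mu .
\end{equation}
Taking the supremum over $|Y|\le1$, we get $\int|H|\,d\mu\le\liminf\int|H_j|\,d\mu_j$. The areas converge, so $Q(x)\le c$.

Suppose in addition that the $x_j$ are mean convex. Use (\ref{lim}) with $Y=fN$, where $f\ge0$ is smooth and $N$ is as in the proof of Lemma \ref{var}. For large $j$ we have $\lan N,\nu_j\ran>0$, so $\int fH\lan N,\nu\ran\,d\mu\ge0$. Hence $H\ge0$ and $x\in\mathcal I_+$. In either class, $x$ attains the infimum. \qed

\end{document}
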